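# Two-dimensional fibers of extremal contractions from $n$-dimensional manifolds to $(n-1)$-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g:X\to Y$ contract an extremal ray of a smooth projective $n$-fold, with $\dim Y=n-1$. For every $n$ we give equations for $g$ around any 2-dimensional fiber, isolated or not. There are six normal forms and eighteen scheme-theoretic fibers. For $n=4$ the target is smooth, or has a node, or has an $A_2$ point. The last case occurs, and is missing from the existing classification.

**Contents.**
§0. Introduction.
§1. Relative very ampleness of $-K_X$.
§2. Anticanonical divisors and a quadratic form.
§3. The classification in the case $Y$ is singular.
§4. Proof of $\deg E\le4$ in the case $Y$ is smooth.
§5. The classification in the case $Y$ is smooth.
§6. Proof of the condition (cDV).
§7. Examples.

The ground field is $\mathbb C$.

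## §0. Introduction

An extremal contraction from a smooth $n$-fold onto an $(n-1)$-fold is a conic bundle if $n=3$ (Mori [Mo]), or if it is equidimensional (Ando [A]). From $n=4$ on, fibers of dimension 2 appear.

Kachi [K] treated $n=4$. He proved that $|-K_X|$ is relatively free, that the local Picard number is at most 2, and that two points of a fiber are joined by a chain of degree at most 2. He also listed the possible supports of the fibers. Andreatta and Wiśniewski [AW] listed the supports of *isolated* 2-dimensional fibers in every dimension, and studied the neighborhood of a plane or quadric fiber when $n=4$. Wu and Zhang [WZ] recently proved, for $n=4$, that the fiber is reduced and the target smooth for two further supports.

Here we determine the morphism itself, for all $n$ and without assuming the fiber isolated.

**Notation 0.1.** Let $g:X\to Y$ be a projective morphism with connected fibers, from a smooth $n$-fold onto a normal variety of dimension $m=n-1$. We assume:

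- (a) $L:=\mathcal O_X(-K_X)$ is $g$-ample;
- (b) no divisor of $X$ is mapped into codimension $\ge2$;
- (c) $K_Y$ and the discriminant divisor $\Delta$ are Cartier.

By (b), the set $B\subset Y$ of points with fibers of dimension $\ge2$ has codimension $\ge3$. Over $Y-B$ the base is smooth and $g$ is a conic bundle ([A], [AW, 4.1]); $\Delta$ is the closure of its discriminant. The contraction of an extremal ray satisfies (a)–(c), because every divisor not dominating $Y$ is then the pull-back of a Cartier divisor.

We fix $P\in Y$ whose **scheme-theoretic** fiber $E$ has dimension 2. We work over the analytic germ $(Y,P)$, with local ring $(O,\mathfrak m)$. Degrees are taken with respect to $L$. We write $\Sigma_1$ for the first Hirzebruch surface, and $S_k$ for the cone over the rational normal curve of degree $k$.

**Definition 0.2.** (i) For $\tau\in O$ put $O'=O[\varepsilon]/(\varepsilon^2-\tau)$. Let $V_\tau\to Y$ parametrize the quotient $O'$-modules $\mathcal H$ of $O'^{\,3}$ that are locally free of rank 2 over the base and on which $\varepsilon$ has trace zero. Its fibers over $\tau\ne0$ are $\mathbb P^2\times\mathbb P^2$, with $\mathcal H=\mathcal O(1,0)\oplus\mathcal O(0,1)$.

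(ii) Take coordinates $(s:u_1:u_2:w_1:w_2)$ on $\mathbb P^4$ and $(q_{11},q_{12},q_{22},\eta,\tau)$ on $\mathbb C^5$. Let $X^{(5)}\subset\mathbb P^4\times\mathbb C^5$ be the closure of
$$s\ne0,\qquad w_iw_j-\tau u_iu_j=q_{ij}s^2,\qquad u_1w_2-u_2w_1=\eta s^2. \tag{0.2.1}$$
It maps onto the hypersurface $q_{11}q_{22}-q_{12}^2+\tau\eta^2=0$.

(iii) Let $X^{(6)}$ be the variety of pairs $(\mathbf q,\ell)$, where $\mathbf q$ is a ternary quadratic form and $\ell$ is a line on the quadric surface $w^2=\mathbf q(x)$. Its Stein factorization over the space of forms is the hypersurface $\delta^2+\det\mathbf q=0$ in $\mathbb C^7$.

The results are Theorem 0.3 (general properties), Theorems 0.4 and 0.5 (classification), and Theorem 0.6 (existence).

**Theorem 0.3.** *Under Notation 0.1:*

1. *$-K_X$ is $g$-very ample near $E$, and $\deg E\le4$.*
2. *The analytically local relative Picard number along $E$ is at most 2.*
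3. *Any two points of $E$ lie on a connected union of rational curves of total degree at most 2.*
4. *$(Y,P)$ is smooth or a hypersurface double point.*

**Theorem 0.4** (smooth target). *Assume $Y$ is smooth at $P$. Then $E$ is an arithmetically Cohen–Macaulay surface of degree $d\le4$ in $\mathbb P^{d+1}$, and $g$ is of Type $d$ below.*

*Type 1. $X\subset\mathbb P^2\times Y$ is given by a quadratic form with coefficients in $\mathfrak m$. Here $E=\mathbb P^2$.*

*Type 2. $X\subset\mathbb P^3\times Y$ is given by a quadratic form and by a linear form with coefficients in $\mathfrak m$. Here $E$ is a quadric of rank 4, 3, 2 or 1.*

*Types 3 and 4. $X$ is given in a variety $V$ over $Y$ by*
$$\sum y_i\alpha_i=0,\qquad(\alpha_2\wedge\alpha_3,\ \alpha_3\wedge\alpha_1,\ \alpha_1\wedge\alpha_2)=(y_1,y_2,y_3)\,Q. \tag{0.4.1}$$
*Here $y_i\in\mathfrak m$, the $\alpha_i$ are sections of a rank 2 bundle $\mathcal H$, and $Q$ is a section of $\det\mathcal H$.*

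- *In Type 3, $V=\mathbb P^4\times Y$ and $\mathcal H=\mathcal O(1)^2$. The fiber is $\Sigma_1$, or $\mathbb P^2\cup(\mathbb P^1\times\mathbb P^1)$, or the cone over a curve of type $(1,2)$ on a smooth quadric. The four cones are $S_3$, $\mathbb P^2\cup S_2$, a chain of three planes, and a plane with a double plane.*
- *In Type 4, $V=V_\tau$. The fiber is the Veronese surface, $\mathbb P^2\cup\Sigma_1$, $\mathbb P^2\cup(\mathbb P^1\times\mathbb P^1)\cup\mathbb P^2$, or $S_2$ with a double plane (see Lemma 5.4).*

**Theorem 0.5** (singular target). *Assume $Y$ is singular at $P$. Then $Y$ is a hypersurface in a smooth germ $A$, and one of the following holds.*

*Type 5. $X=X^{(5)}\times_{\mathbb C^5}A$ for a map $A\to\mathbb C^5$ with $q_{ij}(P)=\eta(P)=0$. If $\tau(P)\ne0$, then $E$ is two planes meeting at a point (the Mukai–Wiśniewski type of [K]). If $\tau(P)=0$, then $E$ is the double plane $w_iw_j=u_1w_2-u_2w_1=0$.*

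*Type 6. $X=X^{(6)}\times_{\mathbb C^7}A$ for a map $(A,P)\to(\mathbb C^7,0)$. Here $E$ is the first infinitesimal neighborhood of a plane in the Grassmannian of lines in $\mathbb P^3$.*

**Theorem 0.6.** *Each of these eighteen schemes occurs for an $n$-fold as in Notation 0.1 if and only if $n\ge n_0$. Here $n_0=6$ for Type 6, $n_0=5$ for the three non-reduced fibers of Theorem 0.4, and $n_0=4$ for the other fourteen.*

**Corollary 0.7.** *If $n=4$, exactly one of the following holds.*

1. *$Y$ is smooth at $P$ and $E$ is reduced.*
2. *$P$ is a node and $E$ is of Mukai–Wiśniewski type.*
3. *$(Y,P)\simeq\{x^2+y^2+z^2+w^3=0\}$ and $E$ is a double plane.*

**Remark 0.8.** Case 3 occurs for the contraction of an extremal ray of a smooth projective 4-fold (Example 7.3). So the assertion of [AW, Theorem 5.9.6], as quoted in [WZ, §4], that the target is smooth when $E_{\rm red}\simeq\mathbb P^2$, needs this exception. The existence part of Theorem 0.6 is local: we do not construct a projective extremal model for every fiber.

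**Question 0.9.** Is $-K_X$ also $g$-very ample along fibers of dimension $\ge3$, for extremal contractions with $\dim Y=n-1$? Such fibers are not treated here.

The paper is organized as follows. In §1 we prove very ampleness, following the plan of [K, §4] and [Ka1]. In §2 we study the double cover of $Y$ defined by an anticanonical divisor, which is also the basis of the trace argument of [AW]. We describe it through the Lie bracket of vertical vector fields. In §§3–5 we classify $g$, assuming that these covers have compound Du Val singularities. This assumption is known for $n=4$. In §6 we deduce it for all $n$ from the classification for $n=4$, using flops and Van den Bergh's bundles [VdB]. Theorem 0.6 and Corollary 0.7 are proved in §7.

The examples of Shepherd-Barron and Mukai in [K, §11] are of Type 3. The relative scheme of lines on quadric surfaces, which gives $X^{(6)}$, was studied by Kuznetsov [Ku].

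## §1. Relative very ampleness of $-K_X$

Kawamata–Viehweg vanishing gives $H^i(X,L^k)=0$ for $i>0$ and $k\ge0$. The germ $Y$ has rational singularities, so it is Gorenstein by (c). Duality gives
$$R\Gamma(X,L^{-1})\simeq O[-1]. \tag{1.0.1}$$
Put $M=H^0(X,L)$ and $R=\bigoplus_{k\ge0}H^0(X,L^k)$. By (b), $M$ is reflexive of rank 3.

We use the following standard consequence of subadjunction, vanishing, and effective non-vanishing in dimension $\le2$ [Ka2, Theorem 3.1], applied to a minimal log canonical center.

**Lemma 1.1** (Kawamata). *Let $f:T\to T'$ be projective, with $T$ klt. Let $\mathfrak a$ be an ideal whose zero set is non-empty and lies in a fiber of dimension $\le2$, and let $c$ be its log canonical threshold. Let $N,L$ be line bundles such that $\mathfrak a\otimes N$ is $f$-generated, and $L$ and $L-K_T-cN$ are $f$-ample. Then some section of $L$ near that fiber is not identically zero on the zero set of $\mathfrak a$.*

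**Theorem 1.2.** *$L$ is $g$-very ample near $E$, and $R$ is generated by $M$ over $O$.*

*Proof.* Suppose the base locus $\mathrm{Bs}$ of $L$ is non-empty. It lies over $B$. Sections of $L$ extend from the inverse images of general hyperplane sections of $Y$, so after cutting we may assume $g(\mathrm{Bs})=\{P\}$.

By Lemma 1.1 the base ideal has threshold $>1$. Hence a general $D\in|L|$ is klt, with $K_D\sim0$. Its Stein factorization $D\to\widetilde Y$ is birational. Sections of $L|_D$ extend to $X$, so $L|_D$ has the same base locus. Localize $\widetilde Y$ at the image of a base point. Write the fiber as $F_2\cup F_1$, where $F_2$ is the union of its surfaces and $F_1$ that of its remaining curves. As $D$ is general, $F_2\subset\mathrm{Bs}$.

After an étale base change there is a Cartier divisor $N\subset D$, finite over $\widetilde Y$, which misses $F_2$ and meets each component of $F_1$ transversally at one general point. Since $L-N$ is nef, $H^1(D,L-N)=0$. Thus no component of $F_1$ lies in $\mathrm{Bs}$.

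The divisor $N$ is semiample. It defines $f:D\to D'$, which contracts $F_2$ to points and contracts no component of $F_1$. The fibers of $D'\to\widetilde Y$ have dimension $\le1$, and $H^1(\mathcal O_{D'})=0$.

Let $Z$ be a connected component of $F_2$, or a base point if $F_2=\emptyset$. Then $\mathcal G=f_*(I_Z\otimes L)$ has finite colength in $f_*L$. This colength is positive; in the first case apply Lemma 1.1 to the maximal ideal of $f(Z)$.

Now $H^0(\mathcal G)=H^0(f_*L)$, so $\mathcal G$ is generated by global sections outside a set finite over $\widetilde Y$. Hence $H^1(\mathcal G)=0$. The cohomology sequence gives $f_*L/\mathcal G=0$, a contradiction.

So $L$ is free. Since $H^1(\mathcal O_X)=H^2(L^{-1})=0$, Castelnuovo–Mumford regularity gives the remaining assertions. ∎

## §2. Anticanonical divisors and a quadratic form

A generator of $\omega_Y$ pulls back to a section of $\Omega_X^m=T_X\otimes L^{-1}$. This section identifies $M$ with a Lie algebra of vertical vector fields, generically a form of $\mathfrak{sl}_2$. Put
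$$q(s)=\tfrac12\operatorname{tr}(\operatorname{ad}_s^2)\in O.$$
Let $q(s,t)$ be the bilinear form with $q(s,s)=q(s)$, and put $\delta(s,t,u)=q(s,[t,u])$. The following identities are checked in $\mathfrak{sl}_2$:
$$[s,[s,t]]=q(s)t-q(s,t)s, \tag{2.0.1}$$
$$[s,t]^2=q(s)t^2-2q(s,t)st+q(t)s^2\quad\text{in }R, \tag{2.0.2}$$
$$s[t,u]+t[u,s]+u[s,t]=0\quad\text{in }R, \tag{2.0.3}$$
$$q([s,t])=q(s,t)^2-q(s)q(t),\qquad\delta(s_1,s_2,s_3)^2=-\det\big(q(s_i,s_j)\big). \tag{2.0.4}$$

Let $D_s$ be the divisor of $s\in M$. Over $Y-B$, up to units, $q$ is the adjugate of the matrix of the conic and $\delta$ is its determinant. Therefore $\det M\simeq O(-\Delta)$, which is trivial by (c). Moreover, for general $s,t$,
$$\operatorname{div}q([s,t])=\Delta+g_*(D_s\cap D_t). \tag{2.0.5}$$

**Proposition 2.1.** *If $q(s)$ is a unit for some $s$, then $g$ is of Type 5 with $\tau=1$.*

*Proof.* Normalize $q(s)=1$. By (2.0.1), $M=M_-\oplus Os\oplus M_+$, where $\operatorname{ad}_s=\pm1$ on $M_\pm$. So $s$ generates a $\mathbb C^*$-action on $X$. The coordinate ring of $X-D_s$ is generated by $M_\pm/s$, and its invariants are $O$.

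For $t\in M_+$ and $u\in M_-$, (2.0.2) gives $2tu=-q(t,u)s^2$. If some $q(t,u)$ were a unit, $g$ would be a $\mathbb P^1$-bundle. Hence $\mathfrak m$ and $M_\pm$ define a fixed point $p\in X-D_s$.

Linearize at $p$. The weights are $0$ and $\pm1$. The weights $1$ and $-1$ have the same multiplicity $k$, because the volume form $1/s$ is invariant. Thus $Y$ is the quotient of the linear model, and $M_\pm/s$ are its modules of semi-invariants. The fiber of $X=\operatorname{Proj}O[s,M_\pm]$ is then two copies of $\mathbb P^k$ meeting at $p$. So $k=2$. Calling the coordinates of weight $\pm1$ $w_i\pm u_i$, we get (0.2.1). ∎

**Assumption 2.2.** Until the end of §6 we assume $q(M)\subset\mathfrak m$. By (2.0.2), all brackets are then nilpotent on $E$.

Call $s\in M$ *good* if $D_s$ is smooth near $E$ and contains no surface of $E$. By Theorem 1.2, a general section through a given point, or containing a given line, is good. So is every non-zero member of a general 3-dimensional space $W\subset M$. Indeed, $W$ has no common zero on $E$, and a singular point imposes $n+1>\dim(\mathbb P(W)\times E)$ conditions.

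For good $s$, the function $z=[s,t]/t$ on $D_s$ is independent of $t$, and $z^2=q(s)$. Its image in $H^1(L^{-1})\simeq O$ is the relative first Chern class of $L$, which is a generator. So the Stein factorization of $D_s\to Y$ is a crepant resolution
$$h:D_s\to\widetilde Y_s=\{z^2=q(s)\}.$$
Let $C_s$ be its scheme-theoretic central fiber. Its ideal is globally generated, so $H^0(\mathcal O_{C_s})=\mathbb C$ and $H^1(\mathcal O_{C_s})=0$. Consider the condition

**(cDV)** *For every good $s$, the germ $\widetilde Y_s$ is a compound Du Val singularity.*

It holds for $m=3$, since no crepant divisor lies over the closed point [KM2, 5.35]. We assume it in the rest of this section and in §§3–5, and prove it in §6.

**Lemma 2.3.** *For good $s$, the curve $C=C_s$ has embedding dimension $\le3$. It is a local complete intersection (lci) outside at most one point, and it is smoothable. It is reduced if the quadratic part of the equation of $\widetilde Y_s$ has rank $\ge2$.*

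*Proof.* Let $S\subset D_s$ be the inverse image of a general surface section through the closed point. It is lci, and crepant and birational over a Du Val point. So its conductor vanishes, and $S$ is a partial resolution with Du Val singularities. The curve $C\subset S$ has no embedded points, and its cycle is the image of the fundamental cycle. This gives the first and last assertions.

A general function cuts out $C\cup\Gamma$ on $S$, with $\Gamma$ having no compact component, and $C$ is lci outside $\Gamma$. By linkage the ideal of $C\cap\Gamma$ in $C$ is $\omega_C$, so this intersection has length 2. At a reduced point of it the maximal ideal of $C$ is a canonical module, so $C$ is smooth there. At most one point remains.

The fundamental cycle is a root. It therefore deforms to a $(-2)$-curve along a general arc in the corresponding hyperplane of the versal deformation of the minimal resolution. Blowing down gives smooth rational curves in a deformation of $S$. Their limit has $\chi=1$ and $H^1(\mathcal O)=0$. So it has only constant functions, and lies in $C$. It has the same cycle as $C$, hence equals $C$. ∎

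## §3. The classification in the case $Y$ is singular

Assume $Y$ is singular. Each $\widetilde Y_s$ is a hypersurface double point. Hence $Y=\{G=0\}\subset A$ is a hypersurface with non-zero quadratic part $G_2$, and $q(s)\notin\mathfrak m^2$ for every good $s$. A bar denotes the class in $\mathfrak m/\mathfrak m^2$. For general $W$ as in §2, the form $\bar q|_W$ is thus a **base point free** linear system of conics in $\mathbb P(W)$, parametrized by $T_PA$.

The varieties $X^{(5)}$ and $X^{(6)}$ are smooth of dimensions 5 and 7. Over the smooth loci of their images they are a conic bundle and a $\mathbb P^1$-bundle, respectively (see 7.2). This has the following consequence.

**(3.0.1)** Suppose a map from $A$ to $\mathbb C^5$ or $\mathbb C^7$ pulls the hypersurface of Definition 0.2 back to $Y$. Then the pull-back $X'$ of $X^{(5)}$ or $X^{(6)}$ is an integral lci variety, and it is normal in the second case.

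Indeed, every component of $X'$ has dimension $\ge n$, while the part over $\operatorname{Sing}Y\subset B$ has dimension $\le n-2$.

**Proposition 3.1.** *If $\bar\delta\ne0$, then $g$ is of Type 6.*

*Proof.* Take a basis of a general $W$. By (2.0.4), lifts of $\delta$ and of $\mathbf q=q|_W$ to $A$ make $\delta^2+\det\mathbf q$ a multiple of $G$. It has order exactly 2, so it is an equation of $Y$.

For $x\in X$ let $W_x\subset W$ be the plane of sections vanishing at $x$. For $s(x)\ne0$, the linear form $t\mapsto([s,t]/s)(x)$ on $W_x$ is independent of $s$, and its square is $q$. Its graph is a line on $w^2=\mathbf q$. This defines a finite birational morphism $X\to X'$, which is an isomorphism by (3.0.1). ∎

For the rest of the section assume $\bar\delta=0$. Equivalently, all brackets lie in the kernel of $\bar q$.

**Lemma 3.2.** *There is a decomposition $W=\mathbb Cs_0\oplus W'$, orthogonal for $\bar q$, such that $G_2$ is proportional to $\det\bar q|_{W'}$. Put $\vartheta=\bar q(s_0)$. The restriction of $G_2$ to $\{\vartheta=0\}$ has rank $\ge2$.*

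*Proof.* The cubic $\det\bar q|_W$ is non-zero by Bertini's theorem. By (2.0.4) it equals $G_2\vartheta$ for a linear form $\vartheta$. The conics parametrized by $\{\vartheta=0\}$ are all singular. They have no common line, since the whole system would then have a base point. By Bertini's theorem they have a common singular point $s_0$.

Thus $\bar q(s_0,W)=\mathbb C\vartheta$ and $\bar q(s_0)\ne0$. This gives the decomposition, after rescaling $\vartheta$. The binary forms on $W'$ parametrized by $\{\vartheta=0\}$ have no common root, so they contain a pencil on which the discriminant has rank 2. ∎

**Lemma 3.3.** *$C_{s_0}$ is a reduced line, and a local equation of $\Delta$ lies in $\mathfrak m-\mathfrak m^2$.*

*Proof.* By Lemmas 3.2 and 2.3, $C_{s_0}$ is reduced. It is cut out of $E\cap D_{s_0}$ by $z$, and $z^2\in\mathfrak m$. So $E$ has multiplicity $\le2$ along each of its surfaces.

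Let $x$ be a general point of such a surface. Then $W_x=\langle t,u\rangle$ with $t=s_0+s'$, where $s',u$ is a general basis of $W'$. The forms $\bar q(u)$ and $\bar q(s',u)$ are independent modulo $\vartheta$, by the pencil found in Lemma 3.2. Since $s'$ can be rescaled, the three forms
$$\bar q(t)=\vartheta+\bar q(s'),\qquad\bar q(t,u),\qquad\bar q(u)$$
are independent. By (2.0.2) the corresponding functions lie in $\mathfrak m_x^2$. Thus $dg$ has rank $\le m-2$ at $x$, and $E$ is singular there. So every multiplicity is exactly 2.

We compare tangent cones, as cycles, in (2.0.5) for general $t,u$ of this form. Modulo $G_2$, the initial form of $q([t,u])$ is $-\vartheta\bar q(u)$. So the left side gives
$$[\vartheta=G_2=0]+2\,[\bar q(u)=\bar q(s',u)=0]. \tag{3.3.1}$$
The first cycle is reduced, and does not contain the linear space of the second.

On the right, $Z=D_t\cap D_u$ is smooth. At each point of $Z\cap E$ the ideal $\mathfrak m\mathcal O_Z$ has colength 2, so it has the form $(x_1,\dots,x_{m-2},x_{m-1}^2)$. Each such point therefore contributes twice a linear space. By (3.3.1) there is only one point. Hence $E$ contains only one surface, a plane, and $\Delta$ has multiplicity 2. Both assertions follow. ∎

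**Proposition 3.4.** *$g$ is of Type 5 with $\tau(P)=0$.*

*Proof.* Put $D=D_{s_0}$. Since $C_{s_0}$ is a line, $H^1(D,L^{-1})=0$. By the Koszul complex, a basis $s_1,s_2$ of $W'$ generates $H^0(D,L)=M/Os_0$ over $O[z]$. Thus $M$ is generated by $W$ and the $[s_0,s_i]$.

By duality $M/Os_0$ is a maximal Cohen–Macaulay module, so there is a splitting $M=Os_0\oplus M'$. Since $\det M'$ is trivial and $M$ is reflexive, there is $s\in M$ with
$$[t,u]=\det(t,u)\,s\qquad(t,u\in M').$$
Then $q(s,M')=0$, and $q(s,s_0)$ is an equation of $\Delta$. So $\bar q(s,s_0)\ne0$.

Modulo $\mathfrak mM$ and brackets, $s$ is therefore a non-zero element of $W$. Hence $\bar q(s)\ne0$. But $q(s)=c\,q(s,s_0)$, where $c$ is the $s_0$-component of $s$. So $c$ is a unit, and $M=Os\oplus M'$.

Let $u_i\in M'$ be the image of $s_i$ under the projection along $s_0$. Put
$$w_i=[s,u_i],\quad\tau=q(s),\quad q_{ij}=q(u_i,u_j),\quad[u_1,u_2]=\eta s.$$
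Then $s,u_i,w_i$ generate $M$, and $\tau,q_{ij},\eta\in\mathfrak m$. The identities (2.0.2) and (2.0.3) give (0.2.1). The identity (2.0.4) gives $q_{11}q_{22}-q_{12}^2+\tau\eta^2=0$.

The quadratic part of this expression is the discriminant of a base point free system of binary forms, so it is non-zero. Its lift to $A$ is therefore an equation of $Y$. Thus $X$ is a closed subvariety of $X'$, and equals $X'$ by (3.0.1). ∎

## §4. Proof of $\deg E\le4$ in the case $Y$ is smooth

Assume $Y$ is smooth. A basis $s_1,s_2,s_3$ of a general $W$ makes $R$ finite over $S=O[s_1,s_2,s_3]$. Put $\bar R=R/\mathfrak mR$.

**Proposition 4.1.** *There is a resolution*
$$0\to S(-2)\oplus S(-1)^{d-1}\xrightarrow{\ \Phi\ }S\oplus S(-1)^{d-1}\to R\to0$$
*with $\Phi\equiv0\bmod\mathfrak m$. Hence $E\subset\mathbb P^{d+1}$ is arithmetically Cohen–Macaulay of degree $d$. Moreover $\operatorname{Tor}_1^O(R,\mathbb C)=\omega_{\bar R}(1)$, and the higher Tor's vanish.*

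*Proof.* The total space of $\omega_X$ resolves $\operatorname{Spec}R$ and has a volume form of weight 1. So $R$ is Gorenstein, with $\omega_R=R(-1)$. Its minimal resolution over $S$ thus has the form $0\to F^\vee(-2)\to F$. There is no relation of degree $\le0$, so the generators other than 1 have degree 1.

The relations of degree 1 vanish modulo $\mathfrak m$, by minimality and because the $s_i$ are linearly independent on $E$. The same applies to the transpose of $\Phi$, which is also a minimal presentation of $R$. The only entry left is a quadric in the $s_i$. It vanishes modulo $\mathfrak m$ because the $s_i$ are algebraically independent on $E$.

Finally, $\operatorname{Tor}_1$ is the top Koszul homology of $\mathfrak m$ on $R$, namely $\operatorname{Ext}_R^{m-1}(\bar R,R)$. ∎

In particular $\mathcal O_E(-1)$ and $\omega_E(1)$ have no cohomology. The ideal of $E$ is generated by $\binom d2$ quadrics. For $d\ge2$, the module $\omega_{\bar R}$ is generated by $d-1$ elements of degree 2. Put
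$$\lambda=\mathcal Hom(\omega_E(1),\mathcal O_E).$$

**Lemma 4.2.** *$E$ is lci outside finitely many points. At these points it is defined in $\mathbb C^4$ by the minors of a $2\times3$ matrix. The sheaf $\lambda$ is globally generated, and its formation commutes with flat deformations of $E$.*

*Proof.* For good $s$ we have $H^0(\mathcal O_{E\cap D_s})=\mathbb C$, so $E\cap D_s=C_s$. Apply Lemma 2.3.

- Taking $s$ through a given point shows that $E$ has embedding dimension $\le4$.
- Taking $s$ general shows that the 1-dimensional part of the non-lci locus is at most a line.
- Taking $s$ through that line excludes it.

The ideal of $E$ in $X$ has $m$ generators, one more than its codimension. The Hilbert–Burch theorem now gives the matrix. At such a point $\omega_E$ is the cokernel of the matrix on $E$, and $\lambda$ is the cokernel of its transpose. This description is preserved under deformation.

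Both kinds of singularity have $T^2=0$. This says that for any local system of $k$ equations of $E$ in a manifold, $\mathcal O_E^k$ surjects onto the dual of the first Koszul homology. For the generators of $\mathfrak m$ this is a surjection $\mathcal O_E^m\to\lambda$. ∎

Let $J\subset\mathfrak m$ be the ideal generated by all coefficients of $\Phi$. Then $R/JR$ is flat over $O/J$.

**Lemma 4.3.** *There is a natural injection $(J/\mathfrak mJ)^\vee\to H^0(\lambda)$, and $\chi(\lambda)=h^0(\lambda)\ge3$. If $d\ge3$, then $H^0(\lambda(-1))=0$.*

*Proof.* The module $\operatorname{Tor}_1^O(R,O/J)$ is the source of $\Phi$ modulo $J$. So it is flat over $O/J$, with fiber $\omega_{\bar R}(1)$. Its inclusion in $J\otimes R$ induces an $\bar R$-linear map
$$\omega_{\bar R}(1)\to(J/\mathfrak mJ)\otimes\bar R,$$
given by $\Phi$. This is the injection. Since $V(J)\subset B$, the ideal $J$ needs at least three generators.

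A general section of $\lambda$ embeds $\omega_E(1)$ as the ideal of a curve $\Gamma$, and $H^1(\mathcal O_\Gamma)=0$. The sheaf $\lambda/\mathcal O_E$ is a globally generated $\mathcal O_\Gamma$-module. Hence $\lambda$ has no higher cohomology.

A non-zero section of $\lambda(-1)$ gives a surjection $\omega_{\bar R}(2)\to\bar R$. It is an isomorphism, as both modules are Cohen–Macaulay of multiplicity $d$. This is impossible for $d\ge3$. ∎

**Lemma 4.4.** $H^2(X,T_X\otimes L^{-1})=0$.

*Proof.* We use Saito's decomposition $Rg_*\mathbb Q_X[n]\simeq\bigoplus\mathcal M_i[-i]$ into Hodge modules, and its compatibility with the graded de Rham complex [Sa]. The graded de Rham complex of a Hodge module lives in degrees $\le0$. Therefore
$$R^2g_*\Omega_X^m=\bigoplus_{i\ge1}\mathcal H^{1-i}\big(\operatorname{gr}^F_{-m}\operatorname{DR}\mathcal M_i\big).$$

A summand of $\mathcal M_i$ with support of codimension $c$ contributes to $H^{i+1+c}$ of the general fiber over its support. For $i\ge1$, condition (b) leaves only $i=1$, $c=0$. So $\mathcal M_1=\mathbb Q_Y[m](-1)$. Its graded piece is $\Omega_Y^{m-1}[1]$, which has no $\mathcal H^0$. ∎

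**Theorem 4.5.** *We have $d\le4$. If $d=4$, then $E$ is a flat limit of Veronese surfaces, $h^0(\lambda)=3$, and $\lambda(-1)$ has no cohomology.*

*Proof.* Assume $d\ge4$. Let $\mathcal N$ be the restriction to $E$ of the normal bundle of $X$ in $\mathbb P^{d+1}\times Y$. Let $N_E$ be the normal sheaf of $E$ in $\mathbb P^{d+1}$. There are exact sequences
$$0\to T_X|_E\to T_{\mathbb P^{d+1}}|_E\oplus\mathcal O_E^m\to\mathcal N\to0,\qquad0\to N_E\to\mathcal N\to\lambda\to0,$$
the second because $T^2=0$. Lemma 4.4 and the Euler sequence give $H^1(\mathcal N(-1))=0$. Lemma 4.3 then gives $H^1(N_E(-1))=0$.

There are no local obstructions, by Lemma 4.2. So every embedded deformation of a general hyperplane section lifts to $E$. By Lemma 2.3, $E$ deforms to an integral surface of minimal degree. That surface is not a cone, since its embedding dimension is $\le4$.

A smooth scroll of degree $d$ has $\chi(-K-L)=6-d<3$, contrary to Lemma 4.3. So the surface is the Veronese surface. Hence $d=4$, $\chi(\lambda)=3$ and $\chi(\lambda(-1))=0$. Finally, $\lambda(-1)$ has no $H^0$, and no $H^2$ because it is a quotient of $\mathcal O_E(-1)^3$. ∎

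## §5. The classification in the case $Y$ is smooth

**Proposition 5.1.** *Theorem 0.4 holds if $d\le3$.*

*Proof.* For $d=1$ this is Proposition 4.1. For $d\ge2$ let $I$ be the ideal of $X$ in $\mathbb P^{d+1}\times Y$. The sequence
$$0\to\omega_{\bar R}(1)\to I/\mathfrak mI\to I_E\to0$$
shows that $I$ is generated by $d-1$ linear forms with coefficients in $\mathfrak m$ and by $\binom d2$ quadrics. This settles $d=2$.

For $d=3$, $I$ is Gorenstein of codimension 3, with generators of degrees $1,1,2,2,2$. By [BE] they are the Pfaffians of a skew $5\times5$ matrix. The degrees force its blocks to be a quadric $Q$, a $2\times3$ matrix $\alpha$ of linear forms, and three functions $y_i\in\mathfrak m$. This is (0.4.1).

By Lemma 4.2, $\alpha\bmod\mathfrak m$ vanishes at no more than one point. So $E$ is a hyperplane section of $\mathbb P^1\times\mathbb P^2$, or the cone over an arithmetically Cohen–Macaulay lci cubic curve. These curves are the four curves of type $(1,2)$ on a smooth quadric [PS]. ∎

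**Construction 5.2** (universal families). Let $x_1,x_2,x_3$ be the sections of $\mathcal H$ on $V_\tau$ given by the basis of $O'^{\,3}$. There are two kinds of charts. Where some $x_i$ generates $\mathcal H$ over $O'$, the chart is $\mathbb C^4\times Y$. Where two of the $x_i$ form a basis, it is $\mathbb C^2\times\{\varepsilon\in\mathfrak{sl}_2:\det\varepsilon=-\tau\}$.

So the fibers of $V_\tau$ are integral and lci, and the total space is smooth if $\tau$ is a coordinate. The relative canonical bundle is $(\det\mathcal H)^{-3}$, as on $\mathbb P^2\times\mathbb P^2$.

In Type 3 or 4, choose sections $\alpha_i$ on a fiber of $V$ which degenerate along a surface and have finitely many common zeros. Choose $Q$ non-zero at these zeros. Let $y$, $\alpha$, $Q$ and $\tau$ vary freely near these values and $y=0$.

Then (0.4.1) defines a smooth variety. Where $Q\ne0$ the equations are solved for $y$. Where, say, the first component of $\alpha_1$ is non-zero, they are solved for $y_1$ and the second components of $\alpha_2,\alpha_3$.

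Adjunction for Pfaffians gives $-K_X=\mathcal O(1)$ in Type 3 and $-K_X=\det\mathcal H$ in Type 4. For $y\ne0$ the fiber is cut out by one section of $\mathcal H$ and one of $\det\mathcal H$, both varying freely. It is a conic outside codimension 3. So (a)–(c) hold.

From now on $d=4$.

**Lemma 5.3.** *Up to isomorphism there are at most four possibilities for $(E,L)$. Three are reduced, with one, two and three components. The fourth is non-reduced.*

*Proof.* The cover $\pi:E\to\mathbb P^2$ given by a general $W$ is Gorenstein over the complement $U$ of a finite set. Being flat, it is determined by its restriction $E_U$.

By Casnati–Ekedahl [CE, Theorem 4.4], the three sections of $\omega_E(2)$ embed $E_U$ in $\mathbb P^2\times U$ as the base scheme of a family of pencils of conics. These pencils form a bundle $\mathcal F$ with
$$0\to\mathcal F\to\mathcal O_U^6\to(\pi_*\lambda)^\vee\to0,\qquad\det\mathcal F=\mathcal O(-1).$$
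The three sections of $\lambda$ show that $\mathcal F$ lies in a fixed net $N$ of conics. So $\mathcal F$ is the kernel of a map $N\otimes\mathcal O\to\mathcal O(1)$.

If this map involved only two linear forms, $E$ would be a cone with a vertex of embedding dimension 5. Hence, for a suitable basis of $N$,
$$E_U=\{(x,s):(N_1(x),N_2(x),N_3(x))\wedge(s_1,s_2,s_3)=0\},\qquad\lambda=\mathcal O(-1,1).$$

As $\pi$ is finite, the base scheme $Z$ of $N$ is finite and the map defined by $N$ is dominant. So $Z$ has Samuel multiplicity $e\le3$, and is therefore curvilinear of length $e$. On the graph of the map, $\lambda$ has degree $2-e$ over a general line. Since $\lambda$ is generated, $e\le2$.

If $e=0$, then $E$ is the Veronese surface. If $e=1$, it is $\Sigma_1$ with a plane attached transversally along the negative section.

If $e=2$, let $z=0$ be the line spanned by $Z$. The graph gives a quadric component of $E$. On it, $z^2$ is the hyperplane section supported on the intersection with the rest of $E$. Since $W$ is general, $z^2\notin N$. In suitable coordinates $N=\langle xz,yz,z^2+xy\rangle$ or $N=\langle xz,yz,z^2+y^2\rangle$. These are the last two cases. ∎

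**Lemma 5.4.** *$E$ is the degeneracy locus of three sections $\alpha_i$ of $\mathcal H$ on a fiber of $V_\tau$, and it spans a $\mathbb P^5$ in the Plücker embedding.*

*Proof.* On $\mathbb P^2\times\mathbb P^2$, with coordinates $a_i$ and $b_i$, take the columns of
$$\begin{pmatrix}a_1&a_2&a_3\\b_1&b_2&b_3\end{pmatrix},\quad\begin{pmatrix}0&a_2&a_3\\b_1&b_2&b_3\end{pmatrix},\quad\begin{pmatrix}0&a_2&a_3\\b_1&b_2&0\end{pmatrix}.$$
These give reduced surfaces with one, two and three components.

On $V_0$ take $\alpha=(x_1,\varepsilon x_1,x_2)$. In the chart $x_3=1$, $x_i=a_i+\varepsilon b_i$, this is the matrix
$$\begin{pmatrix}a_1&\tau b_1&a_2\\b_1&a_1&b_2\end{pmatrix} \tag{5.4.1}$$
at $\tau=0$. The degeneracy locus is the union of the quadric cone $x_1=0$ and the doubled plane $a_1=a_2=0$. The Plücker coordinates $1,a_1,a_2,b_1,b_2,a_2^2$ are independent on it.

By Construction 5.2 all four surfaces occur as fibers. So they are the four possibilities of Lemma 5.3. ∎

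**Proposition 5.5.** *If $d=4$, then $g$ is of Type 4.*

*Proof.* We extend the data of Lemma 5.4 from $E$ to $X$.

*Step 1: cohomology on $E$.* By the Eagon–Northcott resolution, the cokernel of $\alpha$ is $\omega_E(2)$. This gives
$$0\to\lambda\to\mathcal H\to\omega_E(2)\to0.$$
So $\mathcal H$ has no higher cohomology, and $\mathcal H^\vee=\mathcal H(-1)$ has no cohomology.

Let $\mathcal A$ be $\lambda$ or $\omega_E(2)$, and let $\mathcal U$ be the cokernel of a general section of $\mathcal A$. Then $\mathcal U(-1)$ is supported on a curve and has no cohomology. As $\mathcal H$ is generated,
$$H^i(\mathcal H^\vee\otimes\mathcal A)=H^i(\mathcal H\otimes\mathcal U(-1))=0\qquad(i>0).$$
Hence $\mathcal End\,\mathcal H$ and $\mathcal H\otimes\omega_E(1)$ have no higher cohomology.

*Step 2: the embedding.* Each $I_E^k/I_E^{k+1}$ is globally generated. So the obstruction spaces $H^2(\mathcal End\,\mathcal H\otimes I_E^k/I_E^{k+1})$ vanish, and $\mathcal H$ extends formally. By Grothendieck existence and Artin approximation it extends to $X$. Its determinant is $L$, since $\operatorname{Pic}X=H^2(E,\mathbb Z)$.

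Let $\mathcal E$ be $\mathcal H$ or $\mathcal End\,\mathcal H$. Serre duality on $E$ gives $H^2(\mathcal E\otimes\omega_E(1))=0$. By Proposition 4.1 there is a triangle
$$R\Gamma(\mathcal E\otimes\omega_E(1))[1]\to R\Gamma(X,\mathcal E)\otimes^L_O\mathbb C\to R\Gamma(\mathcal E|_E).$$
It shows that $\mathcal E$ has no higher cohomology on $X$, and that its sections on $E$ lift.

Lift the $x_i$, lift $\varepsilon$ with trace zero, and put $\tau=\varepsilon^2\in O$. We obtain a morphism $X\to V_\tau$ over $Y$. It is a closed immersion, because it is one on $E$.

*Step 3: the equations.* By Lemma 4.3 and Theorem 4.5, $J$ is generated by a regular sequence $y_1,y_2,y_3$. Let $\mathcal T$ be its first Koszul homology on $X$; the higher ones vanish. The sheaf $\mathcal T$ is flat over $O/J$, with fiber $\omega_E(1)$. The induced map $\omega_E(1)\to\mathcal O_E^3$ is given by a basis of $H^0(\lambda)$. Choose the $y_i$ so that, on $E$, the transpose of $\alpha$ is the composite
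$$\mathcal H^\vee\twoheadrightarrow\omega_E(1)\to\mathcal O_E^3.$$

By Step 1 the surjection lifts to $\mathcal H^\vee\to\mathcal T$. The Koszul boundaries form the sheaf $\mathcal O_X^3/\mathcal O_X$, and $\mathcal H$ has no higher cohomology. So the map lifts further to the Koszul cycles. In other words, the $\alpha_i$ extend to $X$ with $\sum y_i\alpha_i=0$.

The vector of minors of $\alpha$ is then proportional to $y$. The $y_i$ have no common divisor on $X$, so this vector is $yQ$ with $Q\in M$. The $\alpha_i$ extend to $V_\tau$, because the six sections $x_i,\varepsilon x_i$ form a basis of $H^0(\mathcal H|_E)$ in each case of Lemma 5.4. The section $Q$ extends because $E$ spans a $\mathbb P^5$.

Let $X'\supset X$ be the scheme (0.4.1), and let $\mathcal I$ be the ideal of $X$ in $X'$. Both have central fiber $E$. Hence $\mathcal I/\mathfrak m\mathcal I$ is the cokernel of
$$\operatorname{Tor}_1^O(\mathcal O_{X'},\mathbb C)\to\operatorname{Tor}_1^O(\mathcal O_X,\mathbb C)=\omega_E(1).$$
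The relation $\sum y_i\alpha_i=0$ holds on $X'$ and gives Koszul cycles generating $\omega_E(1)$. So this map is onto, and $\mathcal I=0$ by Nakayama's lemma. ∎

## §6. Proof of the condition (cDV)

For $m=3$ the classification is now complete; in particular all fibers have degree $\le4$. Let $m\ge4$.

For good $s$, a *model* of $\widetilde Y_s$ is a projective crepant resolution with 1-dimensional central fiber. Write $\Omega N$ for the first syzygy of a module $N$. We use the following facts from [VdB, §3]. They also apply to the contraction of a single component of the fiber.

- **(6.0.1)** The components $\ell$ of the fiber are smooth rational curves. They form a basis of the dual of the Picard group.
- **(6.0.2)** A coherent sheaf with $H^1=0$ is globally generated unless it has a quotient $\mathcal O_\ell(-1)$.
- **(6.0.3)** Let $\mathcal G$ be a globally generated bundle with $H^1(\mathcal G^\vee)=0$. Then $H^0(\mathcal G)$ and $H^0(\mathcal G^\vee)$ are maximal Cohen–Macaulay, and $\Omega H^0(\mathcal G)\simeq H^0(\mathcal G^\vee)$ up to free summands. Indeed, both are first syzygies of $H^0(\det\mathcal G)$.
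- **(6.0.4)** The structure sheaf and one globally generated ample line bundle generate the derived category.

Call a 1-dimensional subscheme $\Gamma$ supported in a fiber *simple* if $\chi(\mathcal O_\Gamma)=1$. Since $H^1(\mathcal O_\Gamma)=0$, this means $H^0(\mathcal O_\Gamma)=\mathbb C$. So a simple curve lies in the scheme-theoretic fiber.

The next proof counts Euler characteristics of thickenings, an idea that goes back to [Mo].

**Lemma 6.1.** *A component $\ell$ of the fiber of a model supports at most one simple curve of multiplicity 2, and at most one of multiplicity 3. The first is a plane double line. The second is an arithmetically Cohen–Macaulay cubic with exactly one point of embedding dimension 3.*

*Proof.* Consider a weighted blow-up of $\ell$ with valuation ideals $I_k$. Suppose the conormal directions of weight $j$ form a bundle of degree $a_j$. Then
$$h^0(\mathcal O/I_k)=\chi(\mathcal O/I_k)=c\Big(\sum_j\frac{a_j}j\Big)k^m+O(k^{m-1}),\qquad c>0.$$
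By Izumi's theorem, the functions from $\widetilde Y_s$ already contribute at least $c'k^m$ for some $c'>0$. Thus
$$\sum_ja_j/j>0. \tag{6.1.1}$$

By (6.0.2), the nilradical of a simple curve on $\ell$ is an iterated extension of sheaves $\mathcal O_\ell(-1)$. The conormal bundle of $\ell$ has degree 2, and its summands have degree $\ge-1$.

Suppose it had a quotient $\mathcal O(-1)^2$. Give this quotient weight 1 and the rest weight 2. Then $-2+4/2=0$ contradicts (6.1.1). So a simple double curve is unique. Its ideal $I$ fits into
$$0\to\mathcal O(-2)\to I/I_\ell I\to N^+\to0,$$
where $N^+$ has degree 3 and no negative summand.

A simple triple curve is given by a surjection $I/I_\ell I\to\mathcal O(-1)$, which is necessarily non-zero on $\mathcal O(-2)$. Two independent ones would give a surjection onto $\mathcal O(-1)^2$, with $\mathcal O(-1)^2/\mathcal O(-2)\simeq\mathcal O$. Let $I_3$ be the ideal given by its kernel. Then $I_\ell\supset I\supset I_3$ define a weighted blow-up with $(a_1,a_2,a_3)=(-1,0,3)$. This again contradicts (6.1.1).

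The triple curve has embedding dimension 3 exactly at the zero of $\mathcal O(-2)\to\mathcal O(-1)$. ∎

Now take $s$ general, and put $D=D_s$ and $\widetilde Y=\widetilde Y_s$. The morphism $h$ is small, because containing a curve of a fiber of $g$ is a condition of codimension $\ge3$ on $Y$. So all models are small, and have the same Picard group.

**Lemma 6.2.** *Let $\Gamma$ be a simple curve of multiplicity $\le3$ on one component of the fiber of a model $D'$. Then the central fiber of $D$ contains a simple curve of class $\pm[\Gamma]$ and of degree $\le4$.*

*Proof.* The curve $\Gamma$ and its small deformations are smoothable [PS]. So the Hilbert scheme of $D'$ has dimension $\ge m-3$ at $\Gamma$ [Ko2, II.1.14]. By Lemma 6.1 it is quasi-finite over $\widetilde Y$ there. Hence $\Gamma$ deforms to a curve $\Gamma'$ over the general point of a component of $\operatorname{Sing}\widetilde Y$ of codimension 3.

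Cut $Y$ by a general transversal 3-fold at the image of that point. We get a 4-fold as in Notation 0.1, and two small resolutions $D_3$ and $D_3'$ of an isolated compound Du Val point.

There is a one-parameter deformation of $D'_3$ whose general member has only disjoint $(-1,-1)$-curves as exceptional curves [Fr]. The curve $\Gamma'$ is isolated in $D_3'$. By the same dimension estimate it moves in the total space, so it deforms to one of those curves.

Flops deform [KM1, 11.10]. So the corresponding deformation of $D_3$ contains a smooth rational curve of class $\pm[\Gamma]$. Its limit in $D_3$ is simple. It lies in a fiber of the 4-fold and in $D_3$, so it has degree $\le4$. Finally, specialize it to the central fiber of $D$. ∎

**Lemma 6.3.** *No model contains a simple curve of multiplicity 3 supported on one component.*

*Proof.* Otherwise, by Lemma 6.2 and (6.0.1), $D$ contains a simple triple structure on a line. As $s$ is general, this line is $\Pi\cap D$ for a plane $\Pi\subset E$.

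There are finitely many such planes, and the condition on $s$ is closed. So for one $\Pi$ and general $W$, every $D_t$ with $t\in\mathbb P(W)$ contains a simple triple structure on $\Pi\cap D_t$. By Lemma 6.1 it is unique, and has a unique point $x(t)$ of embedding dimension 3.

This defines a morphism $x:\mathbb P(W)\to\Pi$ with $t(x(t))=0$. Such a morphism is a line subbundle of $\Omega_{\mathbb P^2}(1)$. None exists, since the Chern polynomial $1-H+H^2$ has no integral linear factor. ∎

**Theorem 6.4.** *The condition (cDV) holds.*

*Proof.* *Step 1: flops.* Contract one component $\ell$ of the fiber of a model. The scheme-theoretic fiber $C$ is simple. By Lemma 6.3 it is $\ell$ or a plane double line, so it is lci.

Hence $m$ general functions on the target generate the ideal of $C$. Their Koszul homology sheaves are $\mathcal O_C$ and $\omega_C$. So the target has multiplicity $\chi(\mathcal O_C)-\chi(\omega_C)=2$. It is thus a double cover of a smooth germ, and the covering involution $\iota$ gives the flop [Ko1]. The flop is again a model.

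Starting from $D$, flop curves with $L\cdot\ell>0$. By Lemma 6.2 the classes $[\ell]$ range over a finite set, and $L\cdot\ell\ne0$. So there are finitely many ample cones, and the process ends with a model $D^+$ on which $L^{-1}$ is ample.

*Step 2: a bundle.* Let $\mathcal K$ be the kernel of a map $\mathcal O_D^b\to L$ that is surjective on sections. Then $H^1(\mathcal K)=0$ and $\mathcal K^\vee$ is generated. Hence
$$H^1\big(\mathcal End(\mathcal O\oplus\mathcal K)\big)=0. \tag{6.4.1}$$
We claim that the strict transforms of $\mathcal K$ remain locally free and satisfy (6.4.1).

By (6.4.1), the bundle and its dual cannot both have a quotient $\mathcal O_\ell(-1)$. So near $\ell$ one of them is generated. Over the double point, $\iota^*N\simeq\Omega N$ up to free summands, for every maximal Cohen–Macaulay module $N$ [Kn]. By (6.0.3), the transform of $\mathcal K$ is therefore locally $\iota^*\mathcal K^\vee$.

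So it is locally free, and $\mathcal End(\mathcal O\oplus\mathcal K)$ still has no higher direct image on the contracted variety. Its direct image is unchanged. This proves the claim.

*Step 3.* On $D^+$ the bundle has ample determinant. By (6.4.1) it has no quotient $\mathcal O_\ell(-1)$, so it is generated.

Put $K=H^0(\mathcal K)=\Omega H^0(D,L)$. Applying (6.0.3) on $D^+$ and on $D$ gives $\Omega K\simeq K^\vee$ and $\Omega K^\vee\simeq K$, up to free summands. So $H^0(D,L)$ has bounded Betti numbers over $\widetilde Y$. By (6.0.4) so does the residue field, which is the direct image of the structure sheaf of a point. Hence $\widetilde Y$ is a hypersurface [Av, §8.1], and so is $Y$.

For every good $t$, the germ $\widetilde Y_t$ is now normal and lci. Its minimal log discrepancy at the closed point is $m-1$, as one reads on $D_t$. A normal lci point of dimension $m$ with this value is compound Du Val, by Ishii–Reguera [IR]. ∎

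**6.5. Conclusion.** Theorem 0.4 follows from Theorem 4.5 and §5. Theorem 0.5 follows from Propositions 2.1, 3.1 and 3.4. Theorem 0.3 follows from Theorem 1.2 and inspection of the eighteen surfaces, the local Picard number being $b_2(E)$.

## §7. Examples

**Example 7.1** (Types 1–4). Each surface of Theorem 0.4 is a fiber of a smooth family satisfying (a)–(c). Use Construction 5.2, or let all coefficients vary in Types 1 and 2.

Restrict such a family to an $m$-dimensional linear subspace through $P$. At a point where $E$ has embedding dimension $e$, the restriction is smooth exactly when the subspace surjects onto $\operatorname{coker}dg$, which has dimension $e-1$. A general subspace does so along a $k$-dimensional stratum if $m\ge e-1+k$.

For the reduced surfaces the worst pairs $(e,k)$ are $(2,2)$, $(3,1)$ and $(4,0)$, so $m=3$ suffices. A double plane adds the pair $(3,2)$, and $m=4$ suffices.

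The three non-reduced surfaces do not occur for $m=3$. Smoothness would require a certain $2\times3$ matrix to have rank 2 along the part of the double plane where $e=3$. In Type 2 its rows have degrees 1 and 2 on $\mathbb P^2$, so it drops rank somewhere.

In Types 3 and 4, smoothness along a fixed $E$ depends only on the 1-jet of the data, and these jets form an irreducible family. In both types one member is given in an affine chart by (5.4.1), with $\tau=y_2$, general $Q$, and $y$ as coordinates on $Y$. On $\{a_1=a_2=0,\ b_2\ne0\}$ this member is singular exactly where
$$b_1b_2\,dy_2-Q\,dy_1=0,$$
that is, on the non-empty finite set $b_1=Q=0$.

An isolated degeneracy point of a $2\times3$ matrix on a surface persists under perturbation. So all nearby members are singular along $E$. Being singular along $E$ is a Zariski closed condition, so all members are.

**Example 7.2** (Types 5 and 6). The variety $X^{(5)}$ is covered by three copies of $\mathbb C^5$. On $s=1$ the coordinates are $u_i,w_i,\tau$. On $u_1=1$ they are $s,u_2,w_1,q_{11},\eta$, with
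$$w_2=u_2w_1+\eta s^2,\quad\tau=w_1^2-q_{11}s^2,\quad q_{12}=q_{11}u_2+\eta w_1,\quad q_{22}=q_{12}u_2+\eta w_2.$$
The chart $u_2=1$ is symmetric. The volume form of the first chart has a simple pole along $s=0$, so $-K=\mathcal O(1)$. The fibers are conics except over $q_{ij}=\eta=0$, and $\Delta=\{\tau=0\}$.

The slice $\tau=1$ is a smooth 4-fold of Mukai–Wiśniewski type. The slice $\tau=\eta$ is covered by three copies of $\mathbb C^4$. It is a smooth 4-fold over
$$q_{11}q_{22}-q_{12}^2+\eta^3=0,$$
with an isolated fiber supported on $\mathbb P^2$.

Conversely, let $X$ be a 4-fold of Type 5. Smoothness at $u=w=0$ forces $q_{ij},\eta$ to be coordinates on $A$. If $\tau(P)\ne0$, then $P$ is a node. Otherwise write $\tau=c\eta+\sum c_{ij}q_{ij}+\cdots$. If $c=0$, then $X$ is singular along the conic $s^2+\sum c_{ij}u_iu_j=0$ of $E_{\rm red}$. So $c\ne0$, and $P$ is an $A_2$ point.

The variety $X^{(6)}$ is an affine bundle over the open set of the Grassmannian formed by the lines not passing through the point $x=0$. It has $-K=\mathcal O(1)$, and it is a $\mathbb P^1$-bundle over its image where $\operatorname{rank}\mathbf q\ge2$ (compare [Ku]).

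Along the central plane, the covectors of $\mathbb C^7$ that pull back to zero form the bundle $\mathcal O\oplus\operatorname{Sym}^2(\Omega_{\mathbb P^2}(1))$. A pull-back to $A$ is smooth exactly when this bundle becomes a subbundle of the trivial bundle with fiber $T^*_PA$, of rank $n$. The quotient then has Chern polynomial $1+3H+3H^2$, so $n\ge6$. A general 6-dimensional linear subspace works.

Examples 7.1 and 7.2, together with products with affine spaces, prove Theorem 0.6 and Corollary 0.7.

**Example 7.3** (an extremal contraction with an $A_2$ point). On $\mathbb P^4$ choose quadrics $q_{ij},\tau$ and a linear form $\eta$, general among those vanishing at a point $P$. The equations (0.2.1) are homogeneous if the $w_i$ are given weight 1. They define a projective 4-fold $X$ over the quartic
$$Y=\{q_{11}q_{22}-q_{12}^2+\tau\eta^2=0\}.$$
It is smooth along $E$ by Example 7.2, and elsewhere by Bertini's theorem.

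Run the minimal model program of $X$ over $Y$. Every curve in $E$ is numerically proportional to the general fiber, so no birational step touches $E$. The divisor $\Delta$ is irreducible and contains $P$, so every divisor over $\Delta$ meets $E$. Hence no step is divisorial.

Flips preserve the smoothness of 4-folds [Ka1]. So the program ends with the contraction of an extremal ray of a smooth projective 4-fold, which agrees with $g$ near $P$.
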